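\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Val}{\operatorname{val}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Random walks on changing expander graphs fool every test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random walk on a large expander of bounded degree cannot replace independent samples with vanishing error, even for symmetric tests. We show that this obstruction disappears when the graph changes from step to step. For a typical sequence of $d$-regular graphs on $n$ vertices and all balanced labellings simultaneously, the whole sequence of the first $n$ labels is within $O(1/\sqrt d)$ of independent bits in total variation. The sum of $t$ labels is within $O(1/\sqrt{dt})$ of a binomial variable and obeys the corresponding local limit theorem. Both rates are optimal, and explicit graphs attain the second. We also construct strongly explicit walks of constant degree under which every event has the same large deviation exponent as under independent sampling.
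\end{abstract}

\maketitle

\section{Introduction}

A regular graph is a \textit{$\lambda$-expander} if its transition matrix has norm at most $\lambda$ on functions of mean zero. A walk on an expander of constant degree produces each new sample from the previous one using a constant number of random bits. To judge the quality of these samples, one fixes a labelling $\Val\colon V\to\{0,1\}$ and asks which tests can tell the labels along the walk from the labels of independent vertices. The labelling is arbitrary, and may be chosen with full knowledge of the graph. It is \textit{balanced} if it takes each value on half of the vertices.

For a fixed graph, only restricted classes of tests are fooled. Symmetric tests are fooled with error $O(\lambda)$ \cite{CMPPT,GV}, and the authors of \cite{CPT,CMPPT} asked whether this error can tend to zero with the length of the walk. The local central limit theorem of Chiclana and Peres \cite{CP} gives a negative answer: every large graph of bounded degree has a labelling for which the sum of the labels has the wrong variance.

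We show that these limitations come from using the same graph at every step. Let $G_1,G_2,\ldots$ be $d$-regular graphs on a common set $V$ of $n$ vertices. The \textit{walk on $(G_j)$} starts at a uniform vertex $X_0$, and $X_j$ is a uniform neighbor of $X_{j-1}$ in $G_j$. As before, a step costs $\log_2 d$ random bits, and the current vertex is the only random information kept. Given a labelling, put
\[ Y_j=\Val(X_j),\qquad Z_t=\sum_{j=0}^{t-1}Y_j, \]
and let $\mu_t$ be the law of $(Y_0,\ldots,Y_{t-1})$. We write $\nu_t$ for the law of the labels of $t$ independent uniform vertices, and $B_t$ for their sum.

By a \textit{random $d$-regular graph}, for $d$ even, we mean the graph generated by $d/2$ independent uniform permutations of $V$. The graphs are always fixed before the labelling is chosen, and $\mu_t$ refers only to the randomness of the walk. Below, $d_0$ is an absolute constant and $\KL$ denotes relative entropy. Our main result covers all tests at once.

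\begin{theorem}\label{thm:main}
Let $d\ge d_0$ and let $G_1,G_2,\ldots$ be independent random $d$-regular graphs on $n$ vertices. With probability $1-O(1/n)$, the following holds for every balanced labelling and every $t\le n^2$, with
\[ \eps=14\sqrt{\frac{1+t/n}{d}}. \]
We have $\KL(\mu_t\|\nu_t)\le\eps^2$ and $\|\mu_t-\nu_t\|_{TV}\le\eps$, and every nonempty $A\subseteq\{0,1\}^t$ satisfies
\begin{equation}\label{eq:mult}
\left|\sqrt{\log\frac1{\mu_t(A)}}-\sqrt{\log\frac1{\nu_t(A)}}\,\right|\le 2\eps .
\end{equation}
\end{theorem}

\begin{remark}
A single step already allows an error of order $1/\sqrt d$, by Proposition \ref{prop:lower} below. Thus the error after $n$ steps has the same order as the error after one step. Inequality \eqref{eq:mult} extends the comparison to rare events. For $t\le n$, it shows that an event of probability $\delta\le 1/2$ for independent samples has probability $\delta\exp(O(\sqrt{\log(1/\delta)/d}))$ for the walk.
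\end{remark}

We do not know explicit graphs that satisfy Theorem \ref{thm:main}. Our explicit construction has a larger $\eps$, but it still achieves $\eps^2=o(t)$, which is impossible for a single graph.

\begin{theorem}\label{thm:explicit}
There are absolute constants $d_1,C,c>0$ with the following property. For every prime $p$ and every $16\le t\le p$, there are $d_1$-regular expanders $G_1,\ldots,G_{t-1}$ on $p+1$ vertices such that, for every balanced labelling, $\KL(\mu_t\|\nu_t)\le \eps^2$ and \eqref{eq:mult} hold with
\[ \eps^2=C\,t^{1-c/\log\log t}. \]
Moreover, for $m\le t/2$, the total variation distance between the law of $(Y_s,\ldots,Y_{s+m-1})$ and $\nu_m$, averaged over $0\le s\le t-m$, is at most $\eps\sqrt{m/t}$. The neighbors of a vertex in $G_j$ can be computed in time polynomial in $\log p$.
\end{theorem}

For these graphs, $\log\mu_t(A)=\log\nu_t(A)+o(t)$ uniformly in $A$. In particular, hitting and Chernoff bounds hold with exactly the exponents of independent sampling, although the degree is constant. Also, all but a vanishing fraction of the segments of length $o(t^{c/\log\log t})$ fool every test with vanishing error.

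For symmetric tests we obtain the optimal rate, also for explicit graphs. The next result is a local limit theorem whose limit depends on the labelling only through its mean.

\begin{theorem}\label{thm:local}
There is an absolute constant $C$ such that the bound
\begin{equation}\label{eq:local}
\left|\prob{Z_t=k}-\prob{B_t=k}\right|\le\frac{C}{\sigma_t^2\sqrt d}\exp\left(-\frac{|k-\alpha t|}{4\sigma_t}\right)\quad\forall\,k\in\mathbb Z
\end{equation}
holds in the two cases below. Here $\alpha$ is the mean of the labelling, $\sigma_t^2=\alpha(1-\alpha)t$, and we assume $\sigma_t\ge1/2$.
\begin{enumerate}[(a)]
\item For the graphs of Theorem \ref{thm:main}, with probability $1-O(1/n)$, it holds for all labellings and all $t\le n^2$.
\item For fixed $T$ and even $d\ge400$, a deterministic algorithm running in time polynomial in $n$ finds $d$-regular graphs on $(1+o(1))n$ vertices for which it holds for all labellings and all $t\le T$.
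\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:tv}
In both cases, $\|Z_t-B_t\|_{TV}\le C/(\sigma_t\sqrt d)$. Hence, for balanced labellings, all symmetric tests are fooled with error $O(1/\sqrt{dt})$.
\end{corollary}

So the question of \cite{CPT,CMPPT} has a positive answer for sequences of graphs. The following lower bounds show that the relative entropy bound in Theorem \ref{thm:main} has the best possible order in $n$, $t$ and $d$. They show the same for its total variation bound when $t\le n$, and for the rate $1/\sqrt{dt}$.

\begin{proposition}\label{prop:lower}
Let $t\ge2$, let $n$ be even, and let $G_1,\ldots,G_{t-1}$ be any $d$-regular graphs on $n$ vertices. Let $r$ be the number of distinct graphs among them.
\begin{enumerate}[(a)]
\item If $n\ge n_0(d)$, then each of the inequalities
\[ \|\mu_t-\nu_t\|_{TV}\ge\frac1{16\sqrt d},\qquad \KL(\mu_t\|\nu_t)\ge\frac{t-1}{8nd} \]
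holds for some balanced labelling. If $r=1$, so does $\KL(\mu_t\|\nu_t)\ge (t-1)/(128d)$.
\item If the graphs are $\frac1{10}$-expanders, $t\ge d$ and $n\ge n_0(d,t)$, then some balanced labelling has $\|Z_t-B_t\|_{TV}\ge c/\sqrt{dr}$, where $c>0$ is absolute.
\end{enumerate}
\end{proposition}

Section \ref{sec:previous} reviews related results, and Section \ref{sec:prelim} collects notation and tools. Section \ref{sec:criterion} gives a criterion for fooling every test. We verify it for random graphs in Section \ref{sec:main} and for explicit graphs in Section \ref{sec:explicit}. Theorem \ref{thm:local} and Corollary \ref{cor:tv} are proved in Section \ref{sec:local}. Section \ref{sec:general} extends the relative entropy bound to arbitrary labellings over finite alphabets. The lower bounds are proved in Section \ref{sec:lower}.

\section{Previous work}\label{sec:previous}

The hitting property \cite{AKS} and the Chernoff bound \cite{Gil} for expander walks give exponentially small probabilities, with a loss in the exponent that depends on $\lambda$. Following work of Guruswami and Kumar on two-state chains \cite{GK}, Cohen, Peri and Ta-Shma \cite{CPT} began the study of general tests. For symmetric tests, Cohen et al.\ \cite{CMPPT} and Golowich and Vadhan \cite{GV} proved
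\[ \|Z_t-B_t\|_{TV}=O(\lambda), \]
and showed that this is sharp. It is also shown in \cite{CMPPT} that a constant spectral gap does not suffice to fool circuits of constant depth. Larger alphabets are treated in \cite{GV,JMR}.

Chiclana and Peres \cite{CP} and Golowich \cite{Gol} compared $Z_t$ with a discretized normal law of matching variance. They obtained the rate $t^{-1/2+o(1)}$ in total variation, and \cite{CP} gives a pointwise error $O_{\lambda,d}(1/t)$. That variance depends on the labelling. By \cite[Example 2.2]{CP}, every $d$-regular expander has a balanced labelling with
\[ \lim_{t\to\infty}\frac{\Var(Z_t)}t\ge\frac14+\frac12\left(\frac1d-\frac3{n-1}\right). \]
Proposition \ref{prop:lower}(b) with $r=1$ shows that the resulting error is in fact at least of order $1/\sqrt d$.

Walks on changing graphs are not new. The upper bounds of \cite{GV} allow them, without gaining from the change. Cohen and Maor \cite{CM} used them to improve the eigenvalue bound for powers of a graph; see also \cite{AR}. The closest work is that of Hsieh, Mohanty and Zhang \cite{HMZ}, who use such walks to amplify bias, which corresponds to the parity test. Their observation that one labelling cannot be correlated with many unrelated expanders underlies this paper too. Their schedule of graphs runs through all words of a given length. In Section \ref{sec:explicit} we shorten such a schedule with the generator of Impagliazzo, Nisan and Wigderson \cite{INW}, analyzed as in \cite{RV}.

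The union bound over labellings in Sections \ref{sec:main} and \ref{sec:general} is in the spirit of the entropy inequalities for random regular graphs of Bowen \cite{Bow} and of Backhausz and Szegedy \cite{BS}. Those inequalities concern neighborhoods of fixed radius, while our walks may be as long as the number of vertices. Finally, generators that keep a hidden random seed in addition to the current sample can fool all tests on the labels \cite{INW,NZ}. A walk has no such seed, since the labelling is an arbitrary function of its whole random state.

\section{Preliminaries}\label{sec:prelim}

Graphs may have loops and multiple edges. Logarithms are natural, and $C,c$ denote positive absolute constants that may change from line to line. For random variables, $\|\cdot\|_{TV}$ is the total variation distance between their laws. We use Pinsker's inequality $2\|\mu-\nu\|_{TV}^2\le\KL(\mu\|\nu)$. We also use Hoeffding's lemma: if $\xi$ has mean zero and lies in an interval of length $\ell$, then $\E e^{u\xi}\le e^{u^2\ell^2/8}$.

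Let $\pi$ be the uniform measure on $V$. We write $\langle f,h\rangle=\E_\pi(fh)$, $\|f\|_s=(\E_\pi|f|^s)^{1/s}$ and $\|f\|=\|f\|_2$. Let $P_j$ be the transition matrix of $G_j$, which is symmetric, and define $Q_jf=P_jf-\E_\pi f$. Then $G_j$ is a $\lambda$-expander exactly when $\|Q_j\|\le\lambda$.

We quote two results on eigenvalues.

\begin{lemma}[{\cite[Section 2.2]{CGJ}}]\label{lem:gap}
There is an absolute constant $C_0$ such that, for $n\ge5$ and even $d$, a random $d$-regular graph is a $(C_0/\sqrt d)$-expander with probability at least $1-n^{-3}-4e^{-n}$.
\end{lemma}

We set $d_0=100C_0^2$. For independent random graphs, let $\mathcal E_j$ be the event that $G_1,\ldots,G_j$ are all $(C_0/\sqrt d)$-expanders. Then $\mathbb P(\mathcal E_{n^2})=1-O(1/n)$, and $C_0/\sqrt d\le1/10$ when $d\ge d_0$.

\begin{lemma}[O'Donnell and Wu {\cite[Theorem 10.13]{OW}}]\label{lem:OW}
Fix $\delta>0$ and finitely many self-adjoint noncommutative polynomials in $N$ unitary variables and their inverses. A deterministic algorithm, in time polynomial in $n$, finds $N$ permutations of $(1+o(1))n$ points with the following property. Each polynomial, evaluated at these permutations and restricted to functions of mean zero, has norm at most $\delta$ plus its norm in the regular representation of the free group.
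\end{lemma}

We also need Haagerup's inequality \cite{Haa}. It states that a combination $\sum_w a_w w$ of distinct reduced words of length $\ell$ has norm at most $(\ell+1)(\sum_w|a_w|^2)^{1/2}$ in the regular representation of a free group.

\section{A general criterion for fooling every test}\label{sec:criterion}

Fix a balanced labelling and put $\chi=2\Val-1$. In this section and the next two, we view $\mu_t$ and $\nu_t$ as measures on $\{\pm1\}^t$. For $y\in\{\pm1\}^t$, the \textit{bias at time $j$} is
\[ b_j(y)=\E\left(\chi(X_j)\mid \chi(X_i)=y_i\text{ for all }i<j\right). \]
Thus $\mu_t(y)/\nu_t(y)=\prod_{j<t}(1+y_jb_j(y))$.

Let $1+w_j$ be the density of $X_j$ with respect to $\pi$ under the same conditioning. Let $D_{\pm1}$ be multiplication by $1\pm\chi$, an operator of norm $2$. Then $w_0=0$, $b_j=\langle\chi,w_j\rangle$, and Bayes' formula gives
\begin{equation}\label{eq:filter}
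w_{j+1}=Q_{j+1}u_j,\qquad\text{where}\qquad u_j=\frac{y_j\chi+D_{y_j}w_j}{1+y_jb_j}.
\end{equation}
Notice that $u_j$ depends on the graphs only through $G_1,\ldots,G_j$. The next lemma says that the labels never reveal much about the position of the walk.

\begin{lemma}\label{lem:filter}
If $G_1,\ldots,G_j$ are $\frac1{10}$-expanders, then for every $y$ the quantities above are well defined, and $|b_j|\le\|w_j\|\le1/3$ and $\|u_j\|\le5/2$.
\end{lemma}

\begin{proof}
If $\|w_i\|\le1/3$, then $1+y_ib_i\ge2/3$ and $\|u_i\|\le(1+2/3)/(2/3)=5/2$. For $i<j$ this gives $\|w_{i+1}\|\le1/4$, and the claim follows by induction.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $G_1,\ldots,G_{t-1}$ be $\frac1{10}$-expanders, and suppose that
\begin{equation}\label{eq:energy}
\sum_{j<t}b_j(y)^2\le\eps^2\quad\forall\,y\in\{\pm1\}^t .
\end{equation}
Then $\KL(\mu_t\|\nu_t)\le\eps^2$, $\|\mu_t-\nu_t\|_{TV}\le\eps$, and \eqref{eq:mult} holds. The statement about segments in Theorem \ref{thm:explicit} holds as well.
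\end{proposition}

\begin{proof}
A random sign with mean $b$ has relative entropy between $b^2/2$ and $b^2$ with respect to a fair sign. The chain rule therefore gives
\begin{equation}\label{eq:chain}
\frac12\sum_{j<t}\E_{\mu_t}b_j^2\le\KL(\mu_t\|\nu_t)\le\sum_{j<t}\E_{\mu_t}b_j^2 .
\end{equation}
The first two claims follow, using Pinsker's inequality.

Conditioning reduces entropy, so the relative entropy of the segment starting at $s$ is at most $\sum_{s\le j<s+m}\E_{\mu_t}b_j^2$. The average of this over $s$ is at most $m\eps^2/(t-m+1)\le2m\eps^2/t$. The claim about segments follows from the inequalities of Pinsker and Jensen.

To prove \eqref{eq:mult}, let $R=\mu_t/\nu_t$. Then $R=\prod_j(1+\xi_j)$, where the $\xi_j=y_jb_j$ are martingale differences under $\nu_t$. Likewise $R^{-1}=\prod_j(1+\xi_j')$, where the $\xi_j'=(1+y_jb_j)^{-1}-1$ are martingale differences under $\mu_t$. Given the past, each of $\xi_j,\xi'_j$ lies in an interval of length $2|b_j|/(1-b_j^2)\le\frac94|b_j|$. By Hoeffding's lemma, $\exp(a\sum\xi_j-a^2\sum b_j^2)$ is a supermartingale under $\nu_t$, and the same holds for $\xi'_j$ under $\mu_t$. Hence, for $a\ge1$,
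\[ \E_{\nu_t}R^a\le e^{a^2\eps^2}\qquad\text{and}\qquad\E_{\mu_t}R^{-a}\le e^{a^2\eps^2}. \]
H\"older's inequality now gives $\mu_t(A)\le\nu_t(A)^{1-1/a}e^{a\eps^2}$. Put $x=\sqrt{\log(1/\nu_t(A))}$. If $x\ge2\eps$, the choice $a=x/\eps$ yields
\[ \log\frac1{\mu_t(A)}\ge x^2-2x\eps\ge(x-2\eps)^2 . \]
So $\sqrt{\log(1/\mu_t(A))}\ge x-2\eps$, which is trivial when $x<2\eps$. The same argument with $\mu_t$ and $\nu_t$ exchanged completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For a fixed labelling, a new random graph creates a bias of order $(nd)^{-1/2}$, with Gaussian tails. There are at most $2^n$ labellings. The choice of labelling can therefore add only $O(1/d)$ to the sum in \eqref{eq:energy}, and this amount is shared among all the steps.

\begin{lemma}\label{lem:subgaussian}
Let $P$ be the transition matrix of a random $d$-regular graph. Let $g,h\colon V\to\mathbb R$, where $g$ has mean zero and takes values in an interval of length $1$. Then
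\[ \E\, e^{u\langle g,Ph\rangle}\le\exp\left(\frac{u^2\|h\|^2}{2nd}\right)\quad\forall\,u\in\mathbb R . \]
Consequently, if $\|h\|\le K$, then $\E\exp\left(nd\langle g,Ph\rangle^2/(4K^2)\right)\le\sqrt2$.
\end{lemma}

\begin{proof}
For a uniform permutation $\varrho$, the variables $(g(\varrho x))_{x\in V}$ are negatively associated \cite{JP}. So, if the numbers $a_x$ all have the same sign,
\[ \E\exp\Big(\sum_xa_xg(\varrho x)\Big)\le\prod_x\E\, e^{a_xg(\varrho x)}\le\exp\Big(\frac18\sum_xa_x^2\Big). \]
The variable $nd\langle g,Ph\rangle$ is a sum of $d/2$ independent copies of
\[ F=\sum_xh(x)\big(g(\varrho x)+g(\varrho^{-1}x)\big). \]
Split $F$ into four sums, according to the sign of $h(x)$ and the choice of $\varrho^{\pm1}$. H\"older's inequality with exponents $4$ gives $\E e^{uF}\le\exp(u^2\sum_xh(x)^2)=\exp(u^2n\|h\|^2)$. This proves the first claim.

For the second, take $u=N\sqrt{nd/2}/K$, where $N$ is an independent standard normal variable. Average over $N$ and use $\E e^{N^2/4}=\sqrt2$.
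\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t$, a balanced labelling, and $y\in\{\pm1\}^t$. We have $b_0=0$. For $j\ge1$, let $\tilde b_j=\langle\chi,P_ju_{j-1}\rangle$ on $\mathcal E_{j-1}$, and $\tilde b_j=0$ otherwise. Since $\chi$ has mean zero, \eqref{eq:filter} shows that $\tilde b_j=b_j(y)$ on $\mathcal E_{j-1}$.

Condition on $G_1,\ldots,G_{j-1}$. By Lemma \ref{lem:filter}, on $\mathcal E_{j-1}$ we may apply Lemma \ref{lem:subgaussian} with $g=\chi/2$, $h=2u_{j-1}$ and $K=5$. Doing this for $j=t-1,\ldots,1$ gives
\[ \E\exp\Big(\frac{nd}{100}\sum_{j=1}^{t-1}\tilde b_j^2\Big)\le2^{t/2}. \]
By Markov's inequality, outside an event of probability $2^{-2n-2t}$,
\[ \sum_{j=1}^{t-1}\tilde b_j^2\le\frac{100\log2}{nd}\Big(2n+\frac{5t}2\Big)\le14^2\,\frac{1+t/n}d . \]
The sum of these probabilities over all labellings, all $y$ and all $t$ is at most $2^{-n}$. Intersecting with $\mathcal E_{n^2}$, we obtain \eqref{eq:energy} for all balanced labellings and all $t\le n^2$ with probability $1-O(1/n)$. Now apply Proposition \ref{prop:criterion}.
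\end{proof}

\section{Proof of Theorem \ref{thm:explicit}}\label{sec:explicit}

The group $SL_2(\mathbb F_p)$ acts $2$-transitively on the projective line $V$, which has $p+1$ points. Let $\rho$ be the corresponding permutation representation. By Selberg's theorem, the Cayley graphs of $SL_2(\mathbb F_p)$ with respect to
\[ \begin{pmatrix}1&\pm1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\\pm1&1\end{pmatrix} \]
have a spectral gap bounded below independently of $p$ (see \cite[Section 4.4]{Lub}). Make this walk lazy and take a fixed power. We obtain a symmetric multiset $S$, of absolute constant size, whose averaging operator has norm at most $1/10$ in every unitary representation without invariant vectors.

Let $P$ be the average of $\rho(s)$ over $s\in S$. Let $k\ge2$ be a power of two with $10^k\le p$, and put $I=S^k$. For $a\in I$, let $g_a$ be the product of its letters, and define
\[ P^{(a)}=\tfrac12\left(\rho(g_a)P+P\rho(g_a)^{-1}\right). \]
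This is the transition matrix of a $\frac1{10}$-expander of degree $d_1=2|S|$. Each $G_j$ will be one of these graphs. We write $Q^{(a)}f=P^{(a)}f-\E_\pi f$.

\begin{lemma}\label{lem:fresh}
If $f,h$ are real and $\|f\|,\|h\|\le1$, then $\E_{a\in I}\langle f,Q^{(a)}h\rangle^2\le2\cdot10^{-k}$.
\end{lemma}

\begin{proof}
We may assume that $f,h$ lie in the space $L^2_0$ of functions of mean zero. Let $M$ be the average of $\rho(s)\otimes\rho(s)$ over $s\in S$, acting on $L^2_0\otimes L^2_0$. By $2$-transitivity, the invariant vectors in this space are the multiples of $p^{-1/2}\sum_ie_i\otimes e_i$, where $e_1,\ldots,e_p$ is a real orthonormal basis of $L^2_0$. Hence
\[ \E_a\langle f,\rho(g_a)h\rangle^2=\langle f\otimes f,M^k(h\otimes h)\rangle\le\frac1p+10^{-k}\le2\cdot10^{-k}. \]
Apply this to the pairs $(f,Ph)$ and $(h,Pf)$, and use the convexity of the square.
\end{proof}

The next lemma is the construction of \cite{INW,RV}. We include the short proof.

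\begin{lemma}\label{lem:INW}
There is a multiset $\mathcal W$ of words in $I^k$, of size $e^{O(k\log k)}$, such that for all maps $M_1,\ldots,M_k$ from $I$ to the contractions of a Hilbert space,
\[ \left\|\E_{a\in\mathcal W}\,M_k(a_k)\cdots M_1(a_1)-\E_{a\in I^k}\,M_k(a_k)\cdots M_1(a_1)\right\|\le k\,10^{-k}. \]
Any letter of any word of $\mathcal W$ can be computed in time polynomial in $k$.
\end{lemma}

\begin{proof}
The Margulis graph on $\mathbb Z_m^2$ is an explicit $8$-regular $(5\sqrt2/8)$-expander for every $m$ (see \cite[Section 8]{HLW}). Its power of order $20k$ is a $10^{-k}$-expander of degree $8^{20k}$.

Put $\mathcal W_0=I$. Given $\mathcal W_l$, place this expander on it, and let $\mathcal W_{l+1}$ consist of the concatenations $ww'$ over all directed edges $(w,w')$. This is possible because each $|\mathcal W_l|$ is a perfect square. Take $\mathcal W=\mathcal W_{\log_2k}$. The bounds on its size and on the running time follow from the construction.

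Let $A(w)$ and $B(w)$ be contractions indexed by $\mathcal W_l$. The eigenvalue bound, applied to the vector-valued functions $A(w)\xi$ and $B(w)^*\eta$ for unit vectors $\xi,\eta$, gives
\[ \left\|\E_{(w,w')}B(w')A(w)-(\E B)(\E A)\right\|\le10^{-k}. \]
So the worst error $e_l$ for $\mathcal W_l$ satisfies $e_0=0$ and $e_{l+1}\le2e_l+10^{-k}$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
For each pair $(w,w')\in\mathcal W^2$, form a \textit{block} by repeating the word $ww'$ exactly $10^k$ times. The concatenation of all the blocks has length
\[ T_k=2k\,10^k|\mathcal W|^2=e^{O(k\log k)}. \]
Repeat it periodically to get a sequence $a_1,a_2,\ldots$, and put $P_j=P^{(a_j)}$.

Take for $k$ the largest power of two with $T_k\le t$. Then $10^k\le p$ and $k\ge c\log t/\log\log t$, and neighbors can be computed in the stated time. If there is no such $k\ge2$, then $t$ is bounded, and the theorem holds for any of the expanders above once $C$ is large enough.

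We verify \eqref{eq:energy}. For $1\le\ell\le j$ and $\eta\in\{\pm1\}^{\ell-1}$, put
\[ c_{j,\ell}(\eta)=\langle\chi,\,Q_jD_{\eta_1}Q_{j-1}D_{\eta_2}\cdots D_{\eta_{\ell-1}}Q_{j-\ell+1}\,\chi\rangle, \]
and put $c_{j,\ell}=0$ for $\ell>j$. Then $|c_{j,\ell}(\eta)|\le5^{-\ell}$. Iterating \eqref{eq:filter} and using $1+y_ib_i\ge2/3$, we get
\begin{equation}\label{eq:expand}
\max_y|b_j(y)|\le\sum_{\ell\ge1}(3/2)^\ell\max_\eta|c_{j,\ell}(\eta)| .
\end{equation}

Fix $\ell\le k$ and $\eta$, and let $j$ be uniform in one period. With probability $1-10^{-k}$, it does not lie in the first copy of $ww'$ in its block. Condition on such a position within the block. Then $w$ and $w'$ are independent and uniform in $\mathcal W$. The letters $a_{j-\ell+1},\ldots,a_j$ form either an interval of one of these two words, or a suffix of one followed by a prefix of the other.

The square $c_{j,\ell}(\eta)^2$ is the matrix coefficient at $\chi\otimes\chi$ of a product of contractions, one for each of these letters. Each has the form $(Q^{(a)}D_{\pm1})^{\otimes2}$ or $(Q^{(a)})^{\otimes2}$. Apply Lemma \ref{lem:INW} to each of the two words, with the identity in the unused positions. It shows that the mean of $c_{j,\ell}(\eta)^2$ is within $2k\,10^{-k}$ of its mean for independent uniform letters. The latter is at most $2\cdot10^{-k}$, by Lemma \ref{lem:fresh} applied to the last letter. Altogether,
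\[ \E_j\,c_{j,\ell}(\eta)^2\le(2k+3)10^{-k}. \]

Sum over $\eta$ and use the Cauchy--Schwarz inequality in \eqref{eq:expand}. Since $\frac32\sqrt{2/10}<0.68$,
\[ \E_j\max_y|b_j(y)|\le\sum_{\ell\le k}(3/2)^\ell\sqrt{2^\ell(2k+3)10^{-k}}+\sum_{\ell>k}(3/10)^\ell\le C\,(0.7)^k . \]
The times $1,\ldots,t-1$ are covered by whole periods of total length at most $2t$. Therefore $\sum_{j<t}b_j(y)^2\le Ct(0.7)^k$ for every $y$, and Proposition \ref{prop:criterion} applies.
\end{proof}

\section{Proofs of Theorem \ref{thm:local} and Corollary \ref{cor:tv}}\label{sec:local}

Consider a labelling with mean $\alpha$, and put $g=\Val-\alpha$, $v=\|g\|^2=\alpha(1-\alpha)$, and
\[ \Gamma_t=\sum_{0\le i<j<t}\E\,g(X_i)g(X_j). \]
Then $\Var(Z_t)=\sigma_t^2+2\Gamma_t$. The next result shows that, for any sequence of expanders, it suffices to control $\Gamma_t$. Its proof uses Fourier inversion with an exponential tilt, a method applied to expander walks in \cite{GV}.

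\begin{proposition}\label{prop:local}
Let $G_1,\ldots,G_{t-1}$ be $\lambda$-expanders with $\lambda\le1/10$. If $\sigma_t\ge1/2$, then
\[ \left|\prob{Z_t=k}-\prob{B_t=k}\right|\le\frac C{\sigma_t}\left(\frac{|\Gamma_t|}{\sigma_t^2}+\frac\lambda{\sigma_t}\right)e^{-|k-\alpha t|/(4\sigma_t)}\quad\forall\,k\in\mathbb Z . \]
\end{proposition}

The next two lemmas make the same assumption on the graphs.

\begin{lemma}\label{lem:log}
For complex $|z|\le1$ we have $\E\prod_{j<t}(1+zg(X_j))=e^{L(z)}$, where $|L(z)|\le3\lambda\sigma_t^2|z|^2$. The function $L$ is analytic, with Taylor series $\Gamma_tz^2+\sum_{m\ge3}L_mz^m$. The $L_m$ are real and satisfy $|L_m|\le3\lambda\sigma_t^2$.
\end{lemma}

\begin{proof}
As in \eqref{eq:filter}, the expectation equals $\prod_{j<t}(1+a_j)$, where $w_0=0$,
\[ a_j=z\langle g,w_j\rangle\qquad\text{and}\qquad w_{j+1}=\frac{Q_{j+1}\left(zg+(1+zg)w_j\right)}{1+a_j}. \]
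Suppose that $\|w_j\|\le2\lambda|z|\sqrt v$. Then $|a_j|\le2\lambda v|z|^2\le1/20$, and
\[ \|w_{j+1}\|\le\tfrac{20}{19}(1+4\lambda)\lambda|z|\sqrt v\le2\lambda|z|\sqrt v . \]
So these bounds hold for all $j$. The function $L=\sum_j\log(1+a_j)$ is analytic, is real on the real axis, and obeys the stated bound. Since $e^{L(z)}=1+\Gamma_tz^2+O(z^3)$, its quadratic coefficient is $\Gamma_t$. The bound on $L_m$ is Cauchy's estimate.
\end{proof}

\begin{lemma}\label{lem:product}
Let $a,b\in\mathbb C$ satisfy $|a|^2+|b|^2v=1$ and $\|a+bg\|_\infty\le2$. Then
\[ \Big|\E\prod_{j<t}(a+bg(X_j))-a^t\Big|\le C\left(|\Gamma_t||b|^2+\lambda\sigma_t^2|b|^3\right)e^{-\sigma_t^2|b|^2/10}. \]
\end{lemma}

\begin{proof}
Put $s=|b|\sqrt v$, so that $|a|\le1-s^2/2$ and $ts^2=\sigma_t^2|b|^2$.

Suppose first that $|b|\le1/4$, and let $z=b/a$. Then $|z|^2\le\frac{64}{63}|b|^2$, so $|z|\le1/2$. Lemma \ref{lem:log} gives
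\[ |L(z)|\le0.31\,ts^2\qquad\text{and}\qquad|L(z)|\le|\Gamma_t||z|^2+6\lambda\sigma_t^2|z|^3 . \]
The quantity to be bounded is $|a|^t|e^{L(z)}-1|\le e^{-ts^2/2}|L(z)|e^{|L(z)|}$, and the claim follows.

Now suppose that $|b|>1/4$. The expectation equals $m_t$, where $m_0=1$, $h_0=0$,
\[ m_{j+1}=am_j+b\langle g,h_j\rangle\qquad\text{and}\qquad h_{j+1}=Q_{j+1}\left(bm_jg+(a+bg)h_j\right). \]
Let $\beta=1-s^2/4\ge3/4$. If $|m_j|\le\beta^j$ and $\|h_j\|\le2\lambda s\beta^j$, then
\[ |m_{j+1}|\le(1-s^2/2+2\lambda s^2)\beta^j\le\beta^{j+1},\qquad\|h_{j+1}\|\le(1+4\lambda)\lambda s\beta^j\le2\lambda s\beta^{j+1}. \]
So these bounds hold for all $j$, and $|m_{j+1}-am_j|\le2\lambda s^2\beta^j$. As $|a|\le\beta$, we obtain
\[ |m_t-a^t|\le2\lambda ts^2\beta^{t-1}\le3\lambda\sigma_t^2|b|^2e^{-\sigma_t^2|b|^2/4}. \]
This suffices, because $|b|^2\le4|b|^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
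Let $\eta=\pm1/(4\sigma_t)$ have the sign of $k-\alpha t$, and let $\zeta=\eta+i\theta$ with $|\theta|\le\pi$. Put $\omega=\|e^{\eta g}\|$. Since $|2\eta g|\le1$, we have $1\le\omega^2\le1+4\eta^2v$, and so $\omega^t\le e^{1/8}$. As $g$ takes two values, we can write
\[ e^{\zeta g}=\omega(a+bg),\qquad\text{with}\qquad b=\omega^{-1}e^{-\alpha\zeta}(e^\zeta-1). \]
The hypotheses of Lemma \ref{lem:product} hold, and $|b|\ge c|\theta|$. Fourier inversion gives
\[ \prob{Z_t=k}-\prob{B_t=k}=\frac{\omega^t}{2\pi}\int_{-\pi}^\pi\Big(\E\prod_{j<t}(a+bg(X_j))-a^t\Big)e^{-\zeta(k-\alpha t)}\,d\theta . \]
Apply Lemma \ref{lem:product}, together with $(x^2+x^3)e^{-x^2/10}\le Ce^{-x^2/20}$ for $x=\sigma_t|b|$. The expression in parentheses has modulus at most $C(|\Gamma_t|/\sigma_t^2+\lambda/\sigma_t)e^{-c\sigma_t^2\theta^2}$. Integrating over $\theta$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
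In both cases we will have $\lambda\le\min\{1/10,C/\sqrt d\}$. By Proposition \ref{prop:local}, it is then enough to prove
\begin{equation}\label{eq:Gamma}
|\Gamma_t|\le2\sigma_t/\sqrt d .
\end{equation}

(a) Let $f_0=g$ and $f_j=g+P_jf_{j-1}$. Then $\Gamma_t=\sum_{j=1}^{t-1}\langle g,P_jf_{j-1}\rangle$. The function $f_{j-1}$ depends only on $G_1,\ldots,G_{j-1}$, and $\|f_{j-1}\|^2\le(10/9)^2v\le2v$ on $\mathcal E_{j-1}$. Let $\tilde\Gamma_t$ be the same sum with its $j$th term multiplied by the indicator of $\mathcal E_{j-1}$. Repeated use of Lemma \ref{lem:subgaussian} gives $\E e^{u\tilde\Gamma_t}\le\exp(u^2\sigma_t^2/(nd))$ for all real $u$. Hence
\[ \prob{|\tilde\Gamma_t|>2\sigma_t/\sqrt d}\le2e^{-n}. \]
Take a union bound over the $2^n$ labellings and over $t\le n^2$, and intersect with $\mathcal E_{n^2}$.

(b) Apply Lemma \ref{lem:OW} with $N=dT/2$, and let $G_j$ be generated by the $j$th group of $d/2$ permutations. In the regular representation, $P_j$ has norm $2\sqrt{d-1}/d$. So we can arrange that $\lambda\le2/\sqrt d\le1/10$. Next,
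\[ \Gamma_t=\left\langle g,\tfrac12(F_t+F_t^*)g\right\rangle,\qquad\text{where}\qquad F_t=\sum_{\ell=1}^{t-1}\sum_{j=\ell}^{t-1}P_jP_{j-1}\cdots P_{j-\ell+1}. \]
Different graphs use different generators. So the inner sum consists of at most $td^\ell$ distinct reduced words of length $\ell$, each with coefficient $d^{-\ell}$. By Haagerup's inequality, the norm of $F_t$ in the regular representation is at most
\[ \sqrt t\,\sum_{\ell\ge1}(\ell+1)d^{-\ell/2}\le2.2\sqrt{t/d}. \]
For $\delta$ small enough, Lemma \ref{lem:OW} gives $|\Gamma_t|\le3v\sqrt{t/d}$ for all labellings and all $t\le T$. Since $v\le1/4$, this implies \eqref{eq:Gamma}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tv}]
Sum \eqref{eq:local} over $k\in\mathbb Z$.
\end{proof}

\section{Generalization to all labellings}\label{sec:general}

We now allow labellings $\Val\colon V\to\{1,\ldots,q\}$, with no lower bound on the frequencies of the labels. Let $H(\nu_1)\le\log q$ be the entropy of one label.

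\begin{theorem}\label{thm:general}
Let $q\ge2$, $s\ge2$ and $d\ge d_0(4q)^{s-1}$. For independent random $d$-regular graphs, with probability $1-O(1/n)$, all labellings with $q$ labels and all $t\le n^2$ satisfy
\[ \KL(\mu_t\|\nu_t)\le\frac{50}d\left(H(\nu_1)+\frac{2q^2t}{n^{1-1/s}}+\frac{(q+3)\log(n+1)}n\right). \]
\end{theorem}

With $s=2$, a degree proportional to $q$ suffices. This order is needed, since the walk has only $nd^{t-1}$ trajectories. Lemma \ref{lem:filter} fails when some labels are rare, so we work with relative entropy directly.

The next lemma extends a bound of Agrawal \cite{Agr}, which is the case where $K$ is the identity. For a Markov kernel $K$, we write $\omega K$ for the law of the output when the input has law $\omega$. Outputs of probability zero are omitted from all sums.

\begin{lemma}\label{lem:mgf}
Let $\hat\omega$ be the empirical measure of $N$ independent samples $\xi_1,\ldots,\xi_N$ from a measure $\omega$ on a finite set. Let $K$ be a Markov kernel to another finite set, and put
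\[ R=\omega K,\qquad\tau=\sum_{\xi,z}\omega(\xi)\frac{K(\xi,z)^2}{R(z)} . \]
Then $\E\exp\left(\frac N2\KL(\hat\omega K\|R)\right)\le2^{\tau-1}$.
\end{lemma}

\begin{proof}
Let $\kappa(\xi,\xi')=\sum_zK(\xi,z)K(\xi',z)/R(z)$. This kernel is nonnegative and positive semidefinite, and it integrates to $1$ against $\omega$ in each variable. As an operator on $L^2(\omega)$, it has eigenvalues in $[0,1]$ and trace $\tau\ge1$. Jensen's inequality gives
\[ N\KL(\hat\omega K\|R)=\sum_i\sum_zK(\xi_i,z)\log\frac{\hat\omega K(z)}{R(z)}\le\sum_i\log\Big(\frac1N\sum_{i'}\kappa(\xi_i,\xi_{i'})\Big). \]

Let $F$ be a random partial map of $\{1,\ldots,N\}$. Independently for each $i$, the value $F(i)$ is undefined with probability $1/2$ and is uniform otherwise. Since $\sqrt x\le(1+x)/2$,
\[ e^{\frac N2\KL(\hat\omega K\|R)}\le\prod_i\Big(\frac12+\frac1{2N}\sum_{i'}\kappa(\xi_i,\xi_{i'})\Big)=\E_F\prod_{i\in\operatorname{dom}F}\kappa(\xi_i,\xi_{F(i)}). \]
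Fix $F$ and integrate out the variables that do not lie on a cycle, starting from the leaves. Each contributes a factor $1$. A cycle of length $\ell$ then contributes $\operatorname{tr}\kappa^\ell\le\tau$. So the expectation is at most $\E\,\tau^{\cyc(F)}$, where $\cyc$ counts cycles.

Expand $(1+(\tau-1))^{\cyc(F)}$ over sets of cycles of $F$. Such a set is a permutation of a subset of $\{1,\ldots,N\}$, and $F$ agrees with a given permutation of $m$ points with probability $(2N)^{-m}$. Thus
\begin{align*}
\E\,\tau^{\cyc(F)}&=\sum_m\binom Nm(2N)^{-m}\sum_{\varrho\in S_m}(\tau-1)^{\cyc(\varrho)}\\
&\le\sum_{m\ge0}\frac{(\tau-1)\tau\cdots(\tau+m-2)}{2^m\,m!}=2^{\tau-1}.\qedhere
\end{align*}
\end{proof}

We next replace independent samples by random permutations.

\begin{lemma}\label{lem:perm}
Let $n\ge40$, let $\omega$ be uniform on $V^2$, and let $K,R,\tau$ be as above. Let $\varrho_1,\ldots,\varrho_{d/2}$ be independent uniform permutations, and let $\omega'$ be the empirical measure of the $nd/2$ pairs $(x,\varrho_ix)$. Then
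\[ \E\exp\Big(\frac{nd}{50}\KL(\omega'K\|R)\Big)\le2^\tau . \]
\end{lemma}

\begin{proof}
Draw $n$ independent pairs from $\omega$. Keep a pair if each of its entries differs from the corresponding entries of all earlier pairs. Extend the kept pairs uniformly to the graph of a permutation $\varrho$. The construction commutes with independent relabellings of the two coordinates. Hence $\varrho$ is uniform, and the conditional mean of the empirical measure given $\varrho$ is constant both on and off the graph of $\varrho$. This mean therefore equals $\beta$ times the uniform measure on the graph plus $(1-\beta)\omega$, where $\beta\le1$ does not depend on $\varrho$. Counting the kept pairs gives
\[ \beta+\frac{1-\beta}n\ge\frac1n\sum_{i=0}^{n-1}\Big(1-\frac1n\Big)^{2i}\ge\frac{1-e^{-2}}2, \]
so $\beta\ge2/5$.

Repeat this independently $d/2$ times. Lemma \ref{lem:mgf} with $N=nd/2$ and the conditional Jensen inequality give
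\[ \E\exp\Big(\frac{nd}4\KL\big(\beta\,\omega'K+(1-\beta)R\,\big\|\,R\big)\Big)\le2^\tau . \]
Let $\psi(x)=(1+x)\log(1+x)-x$. The ratio $\psi(x)/x^2$ is decreasing, and it lies in $[1/2,1]$ for $-1\le x\le0$. Hence $\psi(\beta x)\ge\beta^2\psi(x)/2$ for all $x\ge-1$. So the relative entropy in the last display is at least $\frac2{25}\KL(\omega'K\|R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We may assume that $n\ge40$. Fix a labelling, and let $\one_a$ be the indicator of the vertices with label $a$. For a word $y$ of length $j\ge1$, put
\[ W_y(x)=\prob{(Y_0,\ldots,Y_{j-1})=y\mid X_{j-1}=x}. \]
Then $W_y$ depends only on $G_1,\ldots,G_{j-1}$. We have $\|W_y\|_1=\mu_j(y)$ and $W_{ya}=\one_aP_jW_y$.

Let $A_j=\sum_y\|W_y\|_s$, where the sum is over words of length $j$. H\"older's inequality gives $\sum_a\|\one_ah\|_s\le q^{1-1/s}\|h\|_s$ for every $h$, and in particular $A_1\le q$. On $\mathcal E_j$ we have $\|Q_j\|^2\le(4q)^{1-s}$. Since $Q_j$ has norm at most $2$ on $L^\infty$, the Riesz--Thorin theorem bounds its norm on $L^s$ by
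\[ 2^{1-2/s}(4q)^{-1+1/s}=\tfrac12\,q^{-1+1/s}. \]
Hence $A_{j+1}\le q+A_j/2$ on $\mathcal E_j$, and so $A_j\le2q$ on $\mathcal E_{j-1}$.

Condition on $G_1,\ldots,G_{j-1}$, and consider the kernel
\[ K\big((x,x'),ya\big)=\tfrac12\left(W_y(x)\one_a(x')+W_y(x')\one_a(x)\right). \]
In the notation of Lemma \ref{lem:perm}, applied to the permutations that generate $G_j$, we have $R=\mu_j\otimes\nu_1$ and $\omega'K=\mu_{j+1}$. On $\mathcal E_{j-1}$, the convexity of the square gives
\[ \tau\le q\sum_y\frac{\|W_y\|_2^2}{\|W_y\|_1}\le q\sum_y\|W_y\|_\infty\le q\,n^{1/s}A_j\le2q^2n^{1/s}. \]

By the chain rule, $\KL(\mu_t\|\nu_t)=\sum_{j=1}^{t-1}\KL(\mu_{j+1}\|\mu_j\otimes\nu_1)$. Let $\Sigma_t$ be this sum with its $j$th term multiplied by the indicator of $\mathcal E_{j-1}$. Repeated use of Lemma \ref{lem:perm} gives $\E e^{nd\Sigma_t/50}\le\exp(2q^2tn^{1/s})$. By Markov's inequality, $\Sigma_t$ exceeds the bound in the theorem with probability at most
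\[ e^{-nH(\nu_1)}(n+1)^{-q-3}. \]
There are at most $(n+1)^q$ choices for $\nu_1$, and at most $e^{nH(\nu_1)}$ labellings for each. Take a union bound over the labellings and over $t\le n^2$, and intersect with $\mathcal E_{n^2}$.
\end{proof}

\section{Proof of Proposition \ref{prop:lower}}\label{sec:lower}

We first find a labelling with large positive correlations. As before, $\chi=2\Val-1$.

\begin{lemma}\label{lem:correlated}
If $n\ge n_0(d,t)$ is even, then some balanced labelling satisfies
\[ \sum_{0\le i<j<t}\E\,\chi(X_i)\chi(X_j)\ge\frac{t-1}{8\sqrt{dr}} . \]
\end{lemma}

\begin{proof}
Denote the left side by $\Phi(\chi)$, for any $\chi\colon V\to\{\pm1\}$. Let $M=\sum_{j=1}^{t-1}P_j$. Each row of $M$ has sum $t-1$ and at most $dr$ nonzero entries, so its Euclidean norm is at least $(t-1)/\sqrt{dr}$.

Take a uniformly random subset $U\subseteq V$ and independent fair signs $(\xi_x)$. For $x\notin U$, put $\chi(x)=\xi_x$. For $x\in U$, let $\chi(x)$ be the sign of
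\[ F_x=\sum_{x'\notin U}M(x,x')\xi_{x'}, \]
with ties broken by $\xi_x$. Given $U$, each $\chi(x)$ is an odd nondecreasing function of $\xi$. By Harris' inequality, $\E(\chi(x)\chi(x')\mid U)\ge0$ for all $x,x'$. The quadratic form $\Phi$ has nonnegative coefficients, so we may discard terms and obtain
\[ \E\,\Phi(\chi)\ge\frac1n\sum_x\Big(M(x,x)+\frac12\,\E\big(|F_x|\bigm| x\in U\big)\Big). \]
Jensen's inequality in $U$ and Khintchine's inequality bound the conditional expectation below by $\frac1{2\sqrt3}(\sum_{x'\ne x}M(x,x')^2)^{1/2}$. Hence $\E\,\Phi(\chi)\ge(t-1)/(7\sqrt{dr})$.

Each $\chi(x)$ has mean zero, and is uncorrelated with all but $(dr+1)^2$ of the $\chi(x')$. So $\chi$ can be made balanced by changing an expected number of at most $(dr+1)\sqrt n$ values. Each change alters $\Phi$ by at most $2t^2/n$, and the lemma follows for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
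(a) Lemma \ref{lem:correlated} with $t=2$ gives a balanced labelling with $\langle\chi,P_1\chi\rangle\ge1/(8\sqrt d)$. Then $\prob{Y_0=Y_1}\ge1/2+1/(16\sqrt d)$, which proves the first bound.

Since $\langle\chi,P_j\chi\rangle=\E_{\mu_t}(y_{j-1}b_j)$, inequality \eqref{eq:chain}, which needs no expansion, gives
\begin{equation}\label{eq:pairs}
\KL(\mu_t\|\nu_t)\ge\frac12\sum_{j=1}^{t-1}\langle\chi,P_j\chi\rangle^2 .
\end{equation}
With the same labelling, this proves the bound for $r=1$.

For the remaining bound, let $\chi$ be a uniformly random balanced labelling and let $P=P_j$. Write $\ell=\operatorname{tr}P$. For an unordered pair $e=\{x,x'\}$ of distinct vertices, write $P_e=P(x,x')$ and $\chi_e=\chi(x)\chi(x')$. Then $n\langle\chi,P\chi\rangle=\ell+2\sum_eP_e\chi_e$.

A product of the values of $\chi$ at two distinct vertices has mean $-1/(n-1)$. At four distinct vertices the mean is $3/((n-1)(n-3))>0$. Also $\sum_eP_e\le n/2$, and the sum of $P_eP_{e'}$ over ordered pairs $(e,e')$ with exactly one common vertex is at most $n$. Therefore
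\[ n^2\,\E\langle\chi,P\chi\rangle^2\ge\ell^2-4\ell+4\sum_eP_e^2-8\ge\frac12\sum_{x,x'}P(x,x')^2-16\ge\frac n{2d}-16 . \]
For $n\ge64d$ this is at least $n/(4d)$. Now average \eqref{eq:pairs} over $\chi$.

(b) The labelling of Lemma \ref{lem:correlated} has $\Gamma_t\ge t/(64\sqrt{dr})$. Let $u=(128t)^{-1/2}$. The odd terms of $L(iu)$ are purely imaginary, and $\sqrt{dr}\le t$. So Lemma \ref{lem:log} gives
\[ \operatorname{Re}L(iu)\le-\Gamma_tu^2+tu^4\le-\frac1{128^2\sqrt{dr}} . \]
Choose $\theta\in(0,\pi)$ with $2\tan(\theta/2)=u$. Then $e^{i\theta g}=\cos(\theta/2)(1+iug)$, and so
\[ 2\|Z_t-B_t\|_{TV}\ge\left|\E e^{i\theta B_t}\right|-\left|\E e^{i\theta Z_t}\right|=\cos^t(\theta/2)\left(1-e^{\operatorname{Re}L(iu)}\right). \]
Since $\cos^t(\theta/2)=(1+u^2/4)^{-t/2}\ge1/2$, the right side is at least $c/\sqrt{dr}$.
\end{proof}

\end{document}
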